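# RECURRENCE NETWORK TRANSITIVITY BOUNDS THE NUMBER OF POSITIVE LYAPUNOV EXPONENTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transitivity of recurrence networks is widely used to tell periodic from chaotic dynamics. For strange attractors, this use has rested on numerical evidence and special examples. We prove a sharp bound for all Sinai–Ruelle–Bowen (SRB) measures. Let $k$ be the number of positive Lyapunov exponents, increased by one for flows. For small thresholds and non-degenerate observations, a degree-normalized transitivity is asymptotically at most the clustering coefficient of the $k$-dimensional Euclidean random geometric graph. For flows, limit cycles thus give $3/4$, chaos gives at most $1-3\sqrt3/(4\pi)\approx0.5865$, and hyperchaos at most $15/32$. On hyperbolic attractors the ordinary transitivity obeys the same bound. Corresponding bounds hold for every connected motif. In the Euclidean norm, convergence to the transitivity bound forces the information dimension to equal $k$.

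## 1. Introduction

Regular, chaotic and hyperchaotic motion are distinguished by the number of positive Lyapunov exponents. This number is hard to obtain from a time series, because it refers to the linearized dynamics. Recurrences are much easier to observe [Eckmann et al., 1987]. Joining all pairs of state vectors within a distance $\varepsilon$ gives the $\varepsilon$-recurrence network [Marwan et al., 2009], which is now a standard tool [Zou et al., 2019].

Donner et al. [2011a] reviewed this approach and described two ways of classifying dynamics with it. First, transitivity is larger on periodic orbits than on chaotic attractors, as found numerically for flows by Zou et al. [2010]. Second, the motifs of adaptive nearest neighbor networks differ between periodic, chaotic and hyperchaotic systems [Xu et al., 2008]. They left open whether the motifs of other recurrence networks carry such information.

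Subsequent theory has related these measures to dimension. A smooth $d$-dimensional density has the clustering coefficient of a random geometric graph [Dall & Christensen, 2002; Donges et al., 2012]. Donner et al. [2011b] obtained the value $(3/4)^d$ in the maximum norm, used it to define transitivity dimensions, and evaluated these for self-similar examples. They showed that transitivity can oscillate as $\varepsilon\to0$ on fractal sets. Banisch et al. [2019] connected a different kind of network, built from ensembles of trajectories, to finite-time Lyapunov exponents. We know of no earlier theorem that separates general strange attractors from limit cycles by transitivity.

Here we prove such a theorem, with the best possible constants. At small scales, an SRB measure looks like a stack of parallel, uniformly filled $k$-dimensional planes. We show that no arrangement of these planes, however fractal, produces more clustering than a single Euclidean plane.

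Section 2 states the results and Sec. 3 proves them. Section 4 discusses finite data and the role of the assumptions, and Sec. 5 applies the bounds to the classification of flows.

## 2. Network measures and unstable directions

### 2.1. Network measures

Let $\|\cdot\|$ be a norm on $\mathbb R^m$ with closed unit ball $K$. We write $|\cdot|$ for the Euclidean norm, $\mathrm{vol}$ for Lebesgue measure, and $\omega_k$ for the volume of the Euclidean unit ball in $\mathbb R^k$. Let $\mu$ be the distribution of the state vectors, assumed compactly supported. The local recurrence rate is $\rho_\varepsilon(x)=\mu(x+\varepsilon K)$.

A *motif* is a connected graph $H$ on $\{1,\dots,v\}$, $v\ge3$. Put $a_H^\varepsilon(x_1,\dots,x_v)=1$ if $\|x_i-x_j\|\le\varepsilon$ for all edges $ij$ of $H$, and $a_H^\varepsilon=0$ otherwise. Copies of $H$ thus need not be induced. With the density of stars $\Sigma(\varepsilon)=\int\rho_\varepsilon^{v-1}d\mu$, define

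$$
\mathcal M_H(\varepsilon)=\frac{1}{\Sigma(\varepsilon)}\int a_H^\varepsilon\,d\mu^v,\qquad
\mathcal M_H^*(\varepsilon)=\int\frac{a_H^\varepsilon}{\max_i\rho_\varepsilon(x_i)^{v-1}}\,d\mu^v .
$$

For the triangle $\triangle$, the first quantity is the usual transitivity $\mathcal T=\mathcal M_\triangle$. We also introduce the *degree-normalized transitivity*

$$
\mathcal T^*(\varepsilon)=\int\frac{a_\triangle^\varepsilon}{[\rho_\varepsilon(x_1)\rho_\varepsilon(x_2)\rho_\varepsilon(x_3)]^{2/3}}\,d\mu^3 .
$$

For $N$ data points with recurrence matrix $R_{ij}$ and row sums $d_i$, it equals $N^{-1}\sum_{i,j,l}R_{ij}R_{jl}R_{li}(d_id_jd_l)^{-2/3}$. The global clustering coefficient has $d_i^{-2}$ in place of this symmetric weight.

The reference values are those of a uniform density in Euclidean $\mathbb R^k$. With $y_1=0$,

$$
\tau_k(H)=\omega_k^{1-v}\,\mathrm{vol}\{(y_2,\dots,y_v)\in(\mathbb R^k)^{v-1}:\ |y_i-y_j|\le1\text{ for all }ij\in H\}.
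$$

For the triangle,

$$
\tau_k:=\tau_k(\triangle)=3\,\mathrm{cap}_k(\pi/3),\qquad
\mathrm{cap}_k(\phi)=\frac{\int_0^\phi\sin^kt\,dt}{\int_0^\pi\sin^kt\,dt}. \tag{1}
$$

The numbers $\tau_k$ decrease strictly to zero.

### 2.2. Dynamical systems and observations

Consider a $C^2$ diffeomorphism $f$, or the flow $f^t$ of a $C^2$ vector field $X$, on a manifold embedded in some $\mathbb R^n$. Let $\sigma$ be an ergodic invariant probability measure with compact support. For flows, we exclude the point mass at an equilibrium.

Let $u$ be the number of positive Lyapunov exponents, counted with multiplicity, and $E^u_p$ the corresponding Oseledets space. Put

$$
k=u,\quad E_p=E^u_p\quad\text{(maps)},\qquad\qquad k=u+1,\quad E_p=E^u_p\oplus\mathbb RX(p)\quad\text{(flows)},
$$

and assume $k\ge1$.

We assume that $\sigma$ is an *SRB measure*, i.e., its conditional measures on unstable manifolds are absolutely continuous [Ledrappier & Young, 1985; Young, 2002]. The condition is void if $u=0$. We use it in the following standard form. Up to a null set, phase space is covered by countably many Borel sets $\Gamma$, on each of which

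$$
\int_\Gamma g\,d\sigma=\iint g(\psi_\xi(y))\,q_\xi(y)\,dy\,dP(\xi). \tag{2}
$$

Here $P$ is a probability measure, $y$ ranges over a ball in $\mathbb R^u$, and the $\psi_\xi$ form a measurable family of $C^1$ parametrizations of unstable discs. Their derivatives are uniformly bounded and uniformly injective.

The system is observed through a $C^1$ map $\Phi:\mathbb R^n\to\mathbb R^m$, for example a delay map, and $\mu=\Phi_*\sigma$. After a cutoff we may assume $D\Phi$ bounded.

A $k$-plane $V\subset\mathbb R^m$ is *admissible* if $\partial K$ meets every translate of $V$ in a set of zero $k$-dimensional volume. For a strictly convex norm, such as the Euclidean one, every plane is admissible. For the maximum norm, $V$ is admissible exactly when no coordinate vanishes identically on it. Our non-degeneracy condition is:

**(G)** For $\sigma$-almost every $p$, the space $D\Phi(p)E_p$ is $k$-dimensional and admissible.

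The map $\Phi$ need not be injective.

### 2.3. Main results

**Theorem 1.** *For every SRB measure, every norm and every observation satisfying (G),*

$$
\limsup_{\varepsilon\to0}\mathcal T^*(\varepsilon)\le\tau_k,\qquad
\limsup_{\varepsilon\to0}\mathcal M^*_H(\varepsilon)\le\tau_k(H)\quad\text{for every motif }H .
$$

**Theorem 2.** *Let $\sigma$ be the SRB measure of a uniformly hyperbolic attractor $\Lambda$. Suppose that $\Phi$ is injective on $\Lambda$ and $D\Phi(p)$ is injective on $E_p$ for all $p\in\Lambda$. Let $H$ be a motif.*

*(i) If the norm is strictly convex, then $\limsup_{\varepsilon\to0}\mathcal M_H(\varepsilon)\le\tau_k(H)$. In particular, $\limsup_{\varepsilon\to0}\mathcal T(\varepsilon)\le\tau_k$.*

*(ii) For an arbitrary norm and every $\eta>0$, the set of $r\in[0,L]$ with $\mathcal M_H(e^{-r})>\tau_k(H)+\eta$ has measure $o(L)$ as $L\to\infty$.*

**Theorem 3.** *In Theorem 1, let the norm be Euclidean.*

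*(i) If $\mu$ is absolutely continuous on a $k$-dimensional $C^1$ submanifold, then $\mathcal T^*\to\tau_k$ and $\mathcal M_H^*\to\tau_k(H)$. This is always the case if $m=k$.*

*(ii) If $\mathcal T^*\to\tau_k$, then the information dimension $D_1=\lim_{\varepsilon\to0}\int\log\rho_\varepsilon\,d\mu/\log\varepsilon$ exists and equals $k$.*

By Fubini's theorem, almost every linear map $\Phi:\mathbb R^n\to\mathbb R^k$ satisfies (G). Hence the bounds of Theorem 1 are attained for every system by a suitable observation.

The proofs for triangles use only classical tools. For other motifs we also use the logarithmic Brunn–Minkowski inequality, conjectured by Böröczky et al. [2012]. For even $k$, we need only its complex case, derived by Rotem [2014] from a theorem of Cordero-Erausquin [2002]. For odd $k$, we rely on the general case, proved in a recent preprint [OpenAI, 2026].

## 3. Derivation of the bounds

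We fix $H$ and $k$ and write $\tau=\tau_k(H)$. The letter $C$ denotes constants independent of $\varepsilon$.

### 3.1. A sharp inequality for sets

Attach a measurable set $A_e\subset\mathbb R^k$ of finite volume to each edge $e=ij$, $i<j$. With $y_1=0$, put

$$
I_H(A)=\mathrm{vol}\{(y_2,\dots,y_v):\ y_i-y_j\in A_{ij}\text{ for all }ij\in H\}.
$$

**Proposition 1.** *There is a random spanning tree $T$ of $H$, whose law depends only on $H$ and $k$, such that*

$$
I_H(A)\le\tau\prod_e\mathrm{vol}(A_e)^{\theta_e},\qquad\theta_e=\Pr(e\in T). \tag{3}
$$

*For the triangle, $T$ is uniform and $\theta_e=2/3$. In this case the inequality is strict for three centered balls whose radii are positive and not all equal.*

For the triangle, the sharp Young inequality for general functions [Beckner, 1975; Brascamp & Lieb, 1976] gives (3) with the constant $(3/4)^{k/2}$. For $k=2$ this is $3/4$, which would not separate chaos from limit cycles. The smaller constant for sets is therefore essential.

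*Proof.* We may assume that all $A_e$ have positive volume. By the rearrangement inequality of Brascamp et al. [1974], $I_H$ does not decrease when each $A_e$ is replaced by the centered ball of equal volume. It suffices to treat balls.

*Triangles.* Let $I(a,b,c)$ be the value for radii $a,b,c$. It is symmetric and homogeneous of degree $2k$. The derivative $\partial_aI$ equals $k\omega_ka^{k-1}$ times the volume of the intersection of two balls of radii $b,c$ with centers at distance $a$. Hence $I$ is $C^1$, and $\partial_aI=0$ if $a\ge b+c$.

Suppose $a,b,c$ are the sides of a non-degenerate triangle with opposite angles $\phi_a,\phi_b,\phi_c$. The intersection then consists of two spherical caps, so

$$
a\,\partial_aI=k\omega_k^2\left[(ab)^k\,\mathrm{cap}_k(\phi_c)+(ac)^k\,\mathrm{cap}_k(\phi_b)\right]. \tag{4}
$$

By the law of sines, $a\partial_aI-b\partial_bI$ is a positive multiple of

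$$
\frac{\mathrm{cap}_k(\phi_b)}{\sin^k\phi_b}-\frac{\mathrm{cap}_k(\phi_a)}{\sin^k\phi_a}. \tag{5}
$$

The function $\mathrm{cap}_k(\phi)/\sin^k\phi$ is strictly increasing on $(0,\pi)$. Indeed, its derivative has the sign of $\sin^{k+1}\phi-k\cos\phi\int_0^\phi\sin^kt\,dt$, and

$$
\cos\phi\int_0^\phi\sin^kt\,dt\le\int_0^\phi\sin^kt\cos t\,dt=\frac{\sin^{k+1}\phi}{k+1}.
$$

Thus (5) vanishes only if $a=b$.

On the surface $abc=1$ we have $I\le\omega_k^2\max(a,b,c)^{-k}$, so $I$ attains a maximum there. At a maximizer, $a\partial_aI=b\partial_bI=c\partial_cI=2kI/3>0$. The radii therefore form a non-degenerate triangle, and (5) gives $a=b=c$. This proves (3) and its strictness. Euler's relation and (4) also give (1).

*General motifs.* Let $Q(\ell)\subset\mathbb R^{k(v-1)}$ be the symmetric convex body defined by $|y_i-y_j|\le\exp(\ell_{ij})$, $ij\in H$. For even $k$ it is the unit ball of a complex norm.

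The logarithmic Brunn–Minkowski inequality states that, for origin-symmetric convex bodies $Q,Q'$ with support functions $h,h'$ and $0\le t\le1$,

$$
\mathrm{vol}\{y:\langle y,w\rangle\le h(w)^{1-t}h'(w)^t\text{ for all }w\}\ \ge\ \mathrm{vol}(Q)^{1-t}\,\mathrm{vol}(Q')^t .
$$

Take $Q=Q(\ell)$ and $Q'=Q(\ell')$. Testing with the functionals $y\mapsto\langle y_i-y_j,n\rangle$, $|n|=1$, shows that the set on the left lies in $Q((1-t)\ell+t\ell')$. Hence $\varphi(\ell)=\log\mathrm{vol}\,Q(\ell)$ is concave, as in the familiar application to intersections of slabs [Saroglou, 2015]. Choose a supergradient $k\theta$ at $0$:

$$
\varphi(\ell)\le\varphi(0)+k\langle\theta,\ell\rangle . \tag{6}
$$

Let $T$ be a minimal spanning tree for the weights $\ell$. Every other edge weighs at least as much as each edge on the path in $T$ between its ends. Therefore $Q(\ell)$ contains all $y$ with $|y_i-y_j|\le\exp(\ell_{ij})/v$ for $ij\in T$, and

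$$
\varphi(\ell)\ge k\min_T\sum_{e\in T}\ell_e-C .
$$

Combining this with (6) and dilating $\ell$ gives $\langle\theta,\ell\rangle\ge\min_T\sum_{e\in T}\ell_e$ for all $\ell$. By the separation theorem, $\theta$ is a convex combination of indicator vectors of spanning trees. In particular $\sum_e\theta_e=v-1$, and (6) becomes (3). ∎

### 3.2. Layered measures

Choose a root $o$ uniformly among the vertices, independently of $T$. Let $c_i$ be the number of children of $i$ in the rooted tree, and put $\gamma_i=\mathbb Ec_i$. Then $\sum_i\gamma_i=v-1$, and $\gamma_i=2/3$ for the triangle.

For a finite measure $\nu$, write $\rho(x)=\nu(x+K)$ and $a_H=a_H^1$. Integrating out the leaves of $T$ one at a time gives, for every Borel set $S$,

$$
\int\mathbf 1_S(x_o)\,a_T\prod_i\rho(x_i)^{-c_i}\,d\nu^v=\nu(S). \tag{7}
$$

Fix a continuous radial function $\chi\ge0$ with compact support and integral one. Fix a centered open Euclidean ball $B$ containing $\operatorname{supp}\chi+2vK$. For finite measures $\nu$ on $B$ and $s\in\{0,1\}$, define

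$$
F_s(\nu)=\int\chi(x_1)\,a_H\prod_i\rho(x_i)^{-s\gamma_i}\,d\nu^v,\qquad
G_s(\nu)=\mathbb E\int\chi(x_1)\,a_T\prod_i\rho(x_i)^{-sc_i}\,d\nu^v .
$$

Both depend only on the restriction of $\nu$ to a fixed compact subset of $B$. They are homogeneous of degree $d=v$ for $s=0$ and $d=1$ for $s=1$. The arithmetic–geometric mean inequality and (7) give

$$
0\le F_s\le G_s\le C\nu(B)^d .
$$

We call $\nu$ *layered* along a $k$-plane $V$ if it is the restriction to $B$ of $\mathrm{vol}_V\otimes\zeta$, where $\zeta$ is a Radon measure on $V^\perp\cap B$. Convergence of measures means vague convergence on $B$, with masses at most one.

**Lemma 1.** *(i) If $\nu$ is layered, then $F_s(\nu)\le\tau G_s(\nu)$.*

*(ii) If $\nu^2\{\|x-y\|=1\}=0$, then $F_s$ is continuous and $G_s$ is lower semicontinuous at $\nu$. This applies to measures layered along an admissible plane.*

*Proof.* (i) Write $x_i=y_i+p_i$ with $y_i\in V$ and $p_i\in V^\perp$. At the points that contribute, $\rho(x_i)$ depends only on $p_i$, and we denote it by $\rho_i$. Put $A_{ij}=\{y\in V:y+p_i-p_j\in K\}$ and $\bar\chi(p)=\int_V\chi(y+p)\,dy$. Integration over the $y_i$ gives

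$$
\tau G_s-F_s=\int\bar\chi(p_1)\Big\{\tau\,\mathbb E\Big[\prod_{e\in T}\mathrm{vol}(A_e)\prod_i\rho_i^{-sc_i}\Big]-I_H(A)\prod_i\rho_i^{-s\gamma_i}\Big\}\,d\zeta^v . \tag{8}
$$

The expectation is at least the corresponding geometric mean, $\prod_e\mathrm{vol}(A_e)^{\theta_e}\prod_i\rho_i^{-s\gamma_i}$. By (3), the integrand is non-negative.

(ii) Replace $\rho$ by $\max(\rho,\beta)$, with $\beta>0$, to obtain functionals $F_s^\beta\le F_s$ and $G_s^\beta\le G_s$. Let $\nu_n\to\nu$. For $\nu$-almost every $x$ we have $\nu(x+\partial K)=0$. At such points in the relevant compact set, $x_n\to x$ implies $\nu_n(x_n+K)\to\rho(x)$. The truncated integrands are thus bounded and converge continuously $\nu^v$-almost everywhere. Hence $F^\beta_s$ and $G_s^\beta$ are continuous at $\nu$. Since $G_s^\beta\uparrow G_s$ as $\beta\downarrow0$, the claim for $G_s$ follows.

It remains to bound $F_1-F_1^\beta$ uniformly. Covering $B$ by finitely many sets of $\|\cdot\|$-diameter at most one shows that every measure satisfies $\nu\{\rho<\beta\}\le C\beta$. Restrict the integral $F_1$ to the event $\rho(x_j)<\beta$, and apply Hölder's inequality with respect to the law of $(T,o)$. By (7), the factors with $o=j$ are at most $C\beta$, and their exponents sum to $1/v$. The other factors are bounded. Summing over $j$ gives $F_1-F_1^\beta\le C\beta^{1/v}$. ∎

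A *frame* is a tuple $t=(t_1,\dots,t_k)$ of linearly independent vectors in $\mathbb R^m$. We use the norm $|t|=\sum_l|t_l|$ on tuples. The *defect* of $\nu$ is

$$
\mathrm{def}_t(\nu)=\sum_l\sup_g\Big|\int t_l\cdot\nabla g\,d\nu\Big|,
$$

where the supremum is over $g\in C^1_c(B)$ with $|g|\le1$ and $|\nabla g|\le1$. It is subadditive in $\nu$ and in $t$, and at most $|t|\,\nu(B)$. Since $B$ is convex, it vanishes exactly when $\nu$ is layered along the span of $t$.

**Lemma 2.** *Let $\Psi$ be homogeneous of degree $d\ge1$, with $\Psi(\nu)\le C\nu(B)^d$. Let $t$ be a frame and $b\ge0$. Suppose that, at every measure of mass at most one layered along the span of $t$, $\Psi$ is upper semicontinuous and at most $b$. Then for every $\eta>0$ there is $C_t>0$ such that, for all $\nu$,*

$$
\Psi(\nu)\le(b+\eta)\,\nu(B)^d+C_t\,\nu(B)^{d-1}\,\mathrm{def}_t(\nu). \tag{9}
$$

*Proof.* Otherwise there are $\nu_n$ of mass one with $\Psi(\nu_n)>b+\eta+n\,\mathrm{def}_t(\nu_n)$. Their defects tend to zero, so a subsequence converges to a layered measure $\nu$. Upper semicontinuity gives $\Psi(\nu)\ge b+\eta$, a contradiction. ∎

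### 3.3. SRB measures

Blow-ups of a measure are known to be invariant along its tangent directions [Bouchitté et al., 1997; Fragalà & Mantegazza, 1999; Del Nin & Merlo, 2021]. We need an averaged version that holds at all small scales, and prove it using the same idea of vector fields whose divergence is a measure.

**Lemma 3.** *Let $Y$ be a bounded measurable vector field with $Y(p)\in E_p$. For every $\delta>0$ there are finite measures $\lambda_0,\lambda_1$, with $\lambda_1$ of mass at most $\delta$, such that*

$$
\Big|\int Y\cdot\nabla g\,d\sigma\Big|\le\int|\nabla g|\,d\lambda_1+\int|g|\,d\lambda_0 \tag{10}
$$

*for all bounded $C^1$ functions $g$ with bounded gradient.*

*Proof.* The fields with this property form a closed linear subspace of $L^1(\sigma;\mathbb R^n)$. It therefore suffices to treat bounded multiples of $X$, and bounded sections of $E^u$ supported in one set $\Gamma$.

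Invariance of $\sigma$ gives $\int hX\cdot\nabla g\,d\sigma=-\int g\,X\cdot\nabla h\,d\sigma$ for $h\in C^1_c$. This settles the first case by approximation.

In the second case, (2) gives

$$
\int Y\cdot\nabla g\,d\sigma=\iint Z(\xi,y)\cdot\nabla_y(g\circ\psi_\xi)\,dy\,dP(\xi)
$$

with an integrable field $Z$. Approximate $Z$ in $L^1$ by a finite sum $Z'$ of fields $\mathbf 1_\Xi(\xi)Z_\Xi(y)$, where each $Z_\Xi$ is smooth and compactly supported. Integration by parts in $y$ bounds the contribution of $Z'$ by the $\lambda_0$ term. The remainder $Z-Z'$ gives the $\lambda_1$ term. ∎

Let $\mu_{z,\varepsilon}(S)=\mu(z+\varepsilon S)$ for $S\subset B$, and put

$$
\langle\Psi\rangle_\varepsilon=\varepsilon^{-m}\int\Psi(\mu_{z,\varepsilon})\,dz .
$$

With $W=\mathrm{vol}(B)$, every finite measure $\lambda$ satisfies

$$
\varepsilon^{-m}\int\lambda(z+\varepsilon B)\,dz=W\lambda(\mathbb R^m). \tag{11}
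$$

**Proposition 2.** *Assume (G). Let $\Psi$ be a Borel functional satisfying the hypotheses of Lemma 2 with $d=1$ and the same $b$ for every frame that spans an admissible plane. Then $\limsup_{\varepsilon\to0}\langle\Psi\rangle_\varepsilon\le bW$.*

*Proof.* Fix $\eta>0$. For each admissible frame $t$, let $U(t)$ be the open ball around $t$ of radius $\eta/C_t$. Countably many of these balls, with centers $t^j$ and constants $C_j$, cover all admissible frames.

Let $Y_1,\dots,Y_k$ be a measurable orthonormal basis of $E_p$. By (G), we can partition almost all of phase space into sets $\Omega_j$ on which $(D\Phi\,Y_l)_l\in U(t^j)$. Write $\Phi_*(\sigma|_{\Omega_j})=h_j\mu$, so that $\sum_jh_j=1$.

Choose finitely many disjoint compact sets $S_j$, of total $\mu$-measure greater than $1-\eta$, with $h_j$ bounded away from zero on $S_j$. The function

$$
w_j=\mathbf 1_{\Omega_j}\cdot(\mathbf 1_{S_j}/h_j)\circ\Phi
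$$

is bounded, and $\Phi_*(w_j\sigma)$ is the restriction $\mu^j$ of $\mu$ to $S_j$.

For a test function $g$ in the definition of the defect, put $g_z(x)=g((x-z)/\varepsilon)$. Then

$$
\int t^j_l\cdot\nabla g\,d\mu^j_{z,\varepsilon}=\varepsilon\int w_j\,t_l^j\cdot(\nabla g_z)\circ\Phi\,d\sigma .
$$

Replacing $t^j_l$ by $D\Phi\,Y_l$ causes an error, summed over $l$, of at most $(\eta/C_j)\,\mu^j(z+\varepsilon B)$. The new integral is $\varepsilon\int w_jY_l\cdot\nabla(g_z\circ\Phi)\,d\sigma$. By Lemma 3, its modulus is at most

$$
(\sup\|D\Phi\|)\,\Phi_*\lambda_1(z+\varepsilon B)+\varepsilon\,\Phi_*\lambda_0(z+\varepsilon B),
$$

independently of $g$. Integrate over $z$ using (11), and let first $\varepsilon$ and then $\delta$ tend to zero. This gives

$$
\limsup_{\varepsilon\to0}\ \varepsilon^{-m}\int\mathrm{def}_{t^j}(\mu^j_{z,\varepsilon})\,dz\le\frac{\eta W\mu(S_j)}{C_j}. \tag{12}
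$$

Let $\mathcal Z_j$ be the set of $z$ for which $z+\varepsilon B$ meets $S_j$. These sets are disjoint for small $\varepsilon$. Since $S_j$ is compact,

$$
\varepsilon^{-m}\int_{\mathcal Z_j}(\mu-\mu^j)(z+\varepsilon B)\,dz\le W\mu\{x:0<\mathrm{dist}(x,S_j)\le C\varepsilon\}\longrightarrow0 .
$$

Thus (12) remains true with $\mu$ in place of $\mu^j$ on the left, if the integral is restricted to $\mathcal Z_j$.

Apply (9) on each $\mathcal Z_j$. Outside these sets, use $\Psi(\nu)\le C\nu(B)$ and the fact that $z+\varepsilon B$ misses every $S_j$. Altogether,

$$
\limsup_{\varepsilon\to0}\langle\Psi\rangle_\varepsilon\le(b+\eta)W+\eta W+C\eta W,
$$

where $C$ does not depend on $\eta$. Let $\eta\to0$. ∎

*Proof of Theorem 1.* By Lemma 1, Proposition 2 applies to $\Psi=F_1-\tau G_1$ with $b=0$. Since $\int\chi=1$, Fubini's theorem and (7) give

$$
\langle G_1\rangle_\varepsilon=1,\qquad
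\langle F_1\rangle_\varepsilon=\int a_H^\varepsilon\prod_i\rho_\varepsilon(x_i)^{-\gamma_i}\,d\mu^v .
$$

The last integral is at least $\mathcal M_H^*(\varepsilon)$. For the triangle it equals $\mathcal T^*(\varepsilon)$. ∎

### 3.4. Hyperbolic attractors

We use two elementary estimates. First, partition $\mathbb R^m$ into congruent cubes $Q$ of $\|\cdot\|$-diameter $\varepsilon$. Since $\rho_\varepsilon\ge\mu(Q)$ on $Q$, and $z+\varepsilon B$ meets a bounded number of cubes,

$$
\Sigma(\varepsilon)\ge\sum_Q\mu(Q)^v\ge C^{-1}\varepsilon^{m(v-1)},\qquad
\varepsilon^{-m}\int\mu(z+\varepsilon B)^v\,dz\le C\,\Sigma(\varepsilon). \tag{13}
$$

Second, every tree $T$ on $v$ vertices satisfies

$$
\int a_T^\varepsilon\,d\mu^v\le\Sigma(\varepsilon). \tag{14}
$$

This is due to Sidorenko [1994], and the following argument is that of Levin & Peres [2017]. Put $n_i=\deg_Ti-1$, so that $\sum_in_i=v-2$. By (7), every one-point marginal of the measure $a^\varepsilon_T\prod_i\rho_\varepsilon(x_i)^{-n_i}\mu^v$ equals $\rho_\varepsilon\mu$. Integrating

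$$
\prod_i\rho_\varepsilon(x_i)^{n_i}\le\sum_i\frac{n_i}{v-2}\,\rho_\varepsilon(x_i)^{v-2}
$$

against this measure gives (14).

*Proof of Theorem 2.* For a hyperbolic attractor, (2) holds in a stronger form [Bowen & Ruelle, 1975; Pesin & Sinai, 1982; Bonatti et al., 2005, Ch. 11]. Finitely many relatively open boxes $\Gamma$ cover $\Lambda$. Each is a disjoint union of unstable discs varying continuously in the $C^1$ topology, and $\log q_\xi$ is uniformly Lipschitz.

Suppose $z+\varepsilon B$ contains $\Phi(p)$ for some $p\in\Lambda$. Since $\Phi$ is injective on the compact set $\Lambda$, the preimage of this ball in $\Lambda$ has diameter $o(1)$, uniformly in $z$. It therefore lies in one of finitely many fixed compact subsets of the boxes.

Let $t'$ be the frame formed at $p$ by the vectors $\partial_{y_l}(\Phi\circ\psi_\xi)$ and, for flows, $D\Phi\,X$. These frames range over a compact set. Throughout the preimage, the corresponding vector fields differ from $t'$ by $o(1)$. Integrate by parts in $y_l$, using $|\nabla q_\xi|\le Cq_\xi$, and use invariance for the flow direction. This gives, uniformly in $z$,

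$$
\mathrm{def}_{t'}(\mu_{z,\varepsilon})\le o(1)\,\mu(z+\varepsilon B). \tag{15}
$$

For $1<\kappa\le2$, define $G^{(\kappa)}$ like $G_0$, but with edge conditions $\|x_i-x_j\|<\kappa$. It is lower semicontinuous everywhere and at least $G_0$, while $F_0$ is upper semicontinuous everywhere. By Lemma 1(i), Lemma 2 therefore applies to $\Psi=F_0-\tau G^{(\kappa)}$ for every frame, with $d=v$ and $b=0$. For a strictly convex norm, Lemma 1(ii) also permits $\kappa=1$, with $G^{(1)}=G_0$.

Cover the compact set of frames $t'$ by finitely many balls $U(t)$ of radius $\eta/C_t$. Then (9) and (15) give

$$
\Psi(\mu_{z,\varepsilon})\le(2\eta+o(1))\,\mu(z+\varepsilon B)^v .
$$

Integrate over $z$ and use (13) and (14). Since $\eta$ is arbitrary,

$$
\mathcal M_H(\varepsilon)\le\tau\,\frac{\Sigma(\kappa\varepsilon)}{\Sigma(\varepsilon)}+o(1). \tag{16}
$$

Taking $\kappa=1$ proves (i).

For (ii), the function $\Sigma$ is non-decreasing and at most one. Telescoping and (13) give

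$$
\int_0^L\log\frac{\Sigma(\kappa e^{-r})}{\Sigma(e^{-r})}\,dr\le(m(v-1)L+C)\log\kappa .
$$

By (16) and Markov's inequality, the exceptional set in (ii) has upper density at most $m(v-1)\log\kappa/\log(1+\eta/(2\tau))$. Let $\kappa\downarrow1$. ∎

### 3.5. The case of equality

*Proof of Theorem 3.* (i) By Lebesgue's differentiation theorem, for $\mu$-almost every $x$ the measures $\varepsilon^{-k}\mu_{x,\varepsilon}$ converge to a positive multiple of volume on the tangent plane. Hence, with $x_1=x$ fixed, the integrals over $x_2,\dots,x_v$ that define $\mathcal T^*$ and $\mathcal M_H^*$ converge to $\tau_k$ and $\tau_k(H)$. Fatou's lemma gives the lower bounds, and Theorem 1 the upper bounds.

Now let $m=k$. By (G), the map $y\mapsto\Phi(\psi_\xi(y))$ is non-singular at almost every point with respect to the measure in (2). For flows, the same holds for $(y,t)\mapsto\Phi(f^t\psi_\xi(y))$, and we may average $\sigma$ over $0\le t\le1$. The inverse function theorem then shows that $\mu$ vanishes on Lebesgue null sets.

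(ii) Let $H=\triangle$, and define

$$
J(\nu)=\int\chi(x)\min\Big\{1,\Big|\log\frac{\nu(x+K/2)}{\nu(x+K/4)}-k\log2\Big|\Big\}\,d\nu(x).
$$

This functional is homogeneous of degree one and at most $C\nu(B)$. It is continuous at layered measures by the first argument in Lemma 1(ii).

Suppose $\nu$ is layered and $F_1(\nu)=\tau G_1(\nu)$. The sets $A_{ij}$ in (8) are now centered balls of radius $(1-|p_i-p_j|^2)_+^{1/2}$. The integrand is continuous and non-negative on $(\operatorname{supp}\zeta)^3$, so it vanishes there.

Let $p_1\in\operatorname{supp}\zeta$ with $\bar\chi(p_1)>0$, and take $p_2=p_1$. If some $p_3\in\operatorname{supp}\zeta$ had $0<|p_3-p_1|<1$, the radii would be $1,a,a$ with $0<a<1$. This contradicts the strictness in Proposition 1. Thus no other layer lies at distance less than one from that of $p_1$, and $J(\nu)=0$.

Fix $b>0$. The layered measures along $V$ with mass at most one and $J\ge b$ form a compact set. On it, the lower semicontinuous functional $\tau G_1-F_1$ is positive, and hence bounded away from zero. So, for some $L$, the functional

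$$
\Psi=J+L(F_1-\tau G_1)
$$

is at most $b$ on all these layered measures, and also on those with $J<b$. By rotation invariance, $L$ does not depend on $V$. Proposition 2 yields

$$
\langle J\rangle_\varepsilon\le bW+L\,(\tau_k-\mathcal T^*(\varepsilon))+o(1).
$$

If $\mathcal T^*\to\tau_k$, then $\langle J\rangle_\varepsilon\to0$, since $b$ is arbitrary. Hence $\log(\rho_{2\varepsilon}/\rho_\varepsilon)\to k\log2$ in $\mu$-probability.

These non-negative logarithms are uniformly integrable, because the cubes of Sec. 3.4 give

$$
\int\frac{\rho_{2\varepsilon}}{\rho_\varepsilon}\,d\mu\le\sum_Q\mu(Q+2\varepsilon K)\le C .
$$

Their integrals therefore converge to $k\log2$. Summing over dyadic scales gives $D_1=k$. ∎

## 4. Practical considerations

### 4.1. Finite time series

Suppose that the empirical distributions of a bounded time series converge weakly to $\mu$. For all but countably many $\varepsilon$, we have $\mu^2\{\|x-y\|=\varepsilon\}=0$. The proof of Lemma 1(ii), with $\chi$ replaced by one, then shows that the empirical versions of $\mathcal M_H$, $\mathcal M_H^*$ and $\mathcal T^*$ converge to the quantities above. Removing the main diagonal of the recurrence matrix does not change the limit of $\mathcal M_H$.

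The theorems thus describe a single trajectory in the limit $N\to\infty$, followed by $\varepsilon\to0$. No mixing assumption is needed, and no rate is asserted.

### 4.2. Optimality for embedded attractors

The constants of Theorem 2 cannot be lowered for maps. For small $\alpha>0$, take the product of $u$ solenoid maps $(\vartheta,w)\mapsto(2\vartheta,\alpha(w+e^{i\vartheta}))$. Observe each factor through $(e^{i\vartheta},w)$, and use the Euclidean norm.

A point of the attractor has a backward orbit of angles $\vartheta_{-j}$. Under the SRB measure, $t=2^n\vartheta_{-n}$ is uniform on a flat $u$-torus with sides $2^{n+1}\pi$. In each factor,

$$
\Phi=\Big(e^{it},\ \sum_{j=1}^n\alpha^je^{it/2^j}\Big)+O(\alpha^{n+1}).
$$

Take $\varepsilon=\alpha^{n+1/2}$. For two linked points, the first component shows that $t-t'$ is within $O(\varepsilon)$ of $2\pi l$ for an integer $l$. If $2^n\nmid l$, the first $j$ with $2^j\nmid l$ separates the second components by at least $\alpha^n>\varepsilon$. Otherwise, the distance between the points is $(1+O(\alpha))\,\mathrm{dist}(t,t')+O(\alpha^{n+1})$.

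The network is therefore sandwiched between two Euclidean geometric graphs on the flat torus, with thresholds $(1\pm O(\alpha^{1/2}))\varepsilon$. Consequently $\mathcal M_H(\varepsilon)=\tau_u(H)+O(\alpha^{1/2})$, uniformly in $n$.

### 4.3. The role of degree normalization

Theorem 1 fails for the ordinary transitivity, which can be dominated by a few very dense regions. Observe a single solenoid through $\cos\vartheta$. Then $k=m=1$ and $\mu$ is the arcsine law, so $\mathcal T^*\to3/4$ by Theorem 3.

Put $r_+(x)=\mu[x,x+\varepsilon]$ and $r_-(x)=\mu[x-\varepsilon,x]$. Counting triangles by their leftmost or rightmost vertex gives $\int r_+^2d\mu=\int r_-^2d\mu$ and

$$
\frac3{\mathcal T}=4-\frac{\int(r_+-r_-)^2\,d\mu}{\int r_+^2\,d\mu}.
$$

Because of the square-root singularities at $\pm1$, both integrals have order $\varepsilon^{3/2}$. Hence $\liminf\mathcal T>3/4$.

## 5. Applications to the classification of flows

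Table 1 lists the first constants. For the four-cycle, $\tau_k(H)$ is $\omega_k^{-3}$ times the integral of the squared overlap volume of two unit balls.

**Table 1.** Reference values for flows.

| Dynamics | $k$ | Triangle | Four-cycle |
|---|---|---|---|
| Limit cycle | 1 | $3/4$ | $2/3$ |
| One positive exponent | 2 | $1-3\sqrt3/(4\pi)\approx0.5865$ | $1-16/(3\pi^2)\approx0.4596$ |
| Two positive exponents | 3 | $15/32\approx0.4688$ | $34/105\approx0.3238$ |

An embedded limit cycle attains the first row in every norm, since it is locally a straight line with constant density. By Theorem 1, the small-threshold value of $\mathcal T^*$ for every chaotic SRB measure observed under (G) is lower by at least $0.163$. More generally,

$$
\limsup_{\varepsilon\to0}\mathcal T^*(\varepsilon)>\tau_j\quad\Longrightarrow\quad u\le j-2 .
$$

In particular, a value above $15/32$ excludes hyperchaos. The last column shows that four-vertex motifs of $\varepsilon$-recurrence networks also separate limit cycles from chaos. This answers the question of Donner et al. [2011a] affirmatively for these networks and these two types of dynamics.

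The Lorenz attractor with the classical parameters carries an SRB measure with $u=1$ [Tucker, 2002; Araújo et al., 2009]. In the original coordinates, (G) holds for the Euclidean norm.

Condition (G) also holds for the maximum norm. Otherwise, since $X(p)\in E_p$, the time derivative of some coordinate would vanish on a set of positive measure. By ergodicity and analyticity in time, that coordinate would be constant on the attractor, which it is not. In both norms, therefore,

$$
\limsup_{\varepsilon\to0}\mathcal T^*(\varepsilon)\le1-\frac{3\sqrt3}{4\pi}.
$$

A small transitivity does not by itself establish chaos, since a smooth quasiperiodic two-torus also has the Euclidean value $\tau_2$. Nor can any measure of the limiting network determine $u$ in general. A hyperbolic automorphism of the three-torus and its inverse preserve the same SRB measure, although one has one positive exponent and the other has two.

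## 6. Summary

We have shown that the loss of transitivity observed in chaotic recurrence networks follows from a sharp geometric inequality. The number of unstable directions sets an upper limit on the frequency of every motif, whatever the transversal structure of the attractor. The limit holds for degree-normalized counts on all SRB measures, and for ordinary counts on embedded hyperbolic attractors. In the Euclidean norm, convergence to the transitivity bound is possible only if the information dimension equals $k$.

Finite-sample rates and the effect of noise remain open. So does the ordinary transitivity of non-uniformly hyperbolic attractors observed through an embedding.
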